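# A Short Proof of the Rahmati–Duman Bounds on the Capacity of Insertion and Deletion-Additive Noise Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rahmati and Duman bounded the capacity of insertion and deletion channels from below in terms of the mutual information of a single block. From this they derived explicit bounds for the deletion-substitution, deletion-AWGN and random insertion channels. We give a short, self-contained proof of these results. The block inequality follows from one random coding argument, without Dobrushin's coding theorem. The explicit bounds then follow from one count, the number of error patterns that explain the output. The block inequality and both deletion bounds are obtained for all parameters and block lengths. The printed insertion bound contains a miscount: we prove the corrected bound and show that the printed one is false.

**Index Terms:** Insertion/deletion channels, channel capacity, random coding, run lengths.

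## I. Introduction

A receiver that has lost the timing of the transmitter may skip symbols or read spurious ones. Deletion and insertion channels are the basic models of this effect. Their outputs do not show where the errors occurred, so even an explicit lower bound on their capacity can take a long calculation.

In this paper, we reprove the bounds of Rahmati and Duman [1]. Each input bit is hit by an error independently with probability $p$. In the *deletion model*, a bit that is hit disappears. In Gallager's *insertion model* [2], it is replaced by two independent fair bits. The resulting bits may then pass through a memoryless channel, such as a binary symmetric channel (BSC) or a binary input additive white Gaussian noise (BI-AWGN) channel.

### A. Review of Existing Results

Dobrushin [3] identified the capacity of memoryless channels with synchronization errors with a limit of normalized mutual informations. Fertonani and Duman [4] deduced that, for deletions, the mutual information of one block becomes achievable once the entropy of the number of errors is subtracted. A version with a logarithmic penalty goes back to [3]; see the survey [5]. Theorem 1 of [1] extends the inequality to insertions. These derivations take Dobrushin's theorem as their starting point, as does the recent treatment in [6].

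The explicit bounds of [1] are its Lemmas 1–3. Each is obtained there from a separate pair of entropy calculations. The deletion bounds involve sums over all deletion patterns and, for Gaussian noise, multidimensional integrals. The insertion bound involves a nine-case table of transition probabilities. The shortest earlier route we know for substitutions is a reviewer's argument in [1, Appendix A], which separates the noise from the deletions (see also [7]). It still needs the deletion-only calculation and Dobrushin's theorem, and it does not give the Gaussian bound.

Several of our ingredients are known. Threshold decoding of random codes is due to Shannon [8]. Expressing the conditional output entropy through the error patterns compatible with the input and output is standard [9], [10], and the identity (5) below appears for deletions in [11]. Grouping deletions by runs, and treating zero, one and several insertions separately, are ideas of [1].

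### B. Contributions of the Paper

Our Theorem 1 and Lemmas 1–3 correspond to the results with the same numbers in [1]. Their proofs use only the law of large numbers, Markov's inequality and elementary properties of entropy. The simplifications are as follows.

- The decoder averages over all ways of cutting the received word into blocks. This proves Theorem 1 directly, for discrete and continuous outputs alike.
- One chain-rule inequality handles every memoryless noise channel, so no differential entropy is computed.
- The possible locations of a single insertion are distributed like a run of a random word. This replaces the table of transition probabilities and shows that the insertion and deletion bounds involve the same constant.

Two formulas in [1] need correction. The mean of a Gaussian variable in its Lemma 2 is misprinted, and we prove the intended, stronger statement. Its Lemma 3 miscounts runs and is false as printed. We prove the corrected statement in Section IV and disprove the printed one in the Appendix.

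### C. Notation

Logarithms are to base 2, $H_b$ is the binary entropy function, and $q=1-p$. The capacity $C$ is the supremum of the rates, in bits per input bit, that are achievable with vanishing error probability.

For an input block $X\in\{0,1\}^n$, let $Y$ be the binary word after the deletions or insertions, and let $Z$ be its noisy version. The *error set* is the set of positions that are hit. Its size $T$ is independent of $X$, with
$$P_j=\Pr(T=j)=\binom nj p^jq^{n-j}.$$
The length $|Y|=|Z|$ is $n-T$ for deletions and $n+T$ for insertions, so each of $Y$ and $Z$ determines $T$.

We write $c$ for the mutual information of one use of the noise channel with a fair input bit. Without noise, $Z=Y$ and $c=1$. We abbreviate "independent and uniformly distributed" to i.u.d.

### D. Organization of the Paper

Section II proves the block inequality and reduces it to a count. Sections III and IV evaluate the count for deletions and insertions. Section V gives numerical values, and Section VI concludes.

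## II. Main Approach

**Theorem 1.** *In either model, with any memoryless noise, every $n\ge1$ and every distribution of $X$ on $\{0,1\}^n$ satisfy*
$$C\ge\frac1n I(X;Z)-\frac1n H(T).\tag{1}$$

*Proof.* Let $\pi$ be the distribution of $|Z|$, whose entropy is $H(T)$. Let $\rho(x,z)=P(z|x)/P(z)$, read as a ratio of densities for continuous outputs and as $0$ when $P(z)=0$. Then $E\log\rho(X,Z)=I(X;Z)$, and $E\rho(X,z)\le1$ for each fixed $z$.

Suppose $0<nR<\gamma<I(X;Z)-H(T)$. Draw $\lceil2^{QnR}\rceil$ independent codewords, each made of $Q$ independent copies of $X$. On receiving $z$, give the codeword $x=x^{(1)}\cdots x^{(Q)}$ the score
$$\Lambda(x,z)=\sum_{z=z^{(1)}\cdots z^{(Q)}}\ \prod_{k=1}^Q\pi\big(|z^{(k)}|\big)\,\rho\big(x^{(k)},z^{(k)}\big),$$
where the sum is over all cuts of $z$ into $Q$ consecutive, possibly empty, pieces. Decode to the unique codeword with score at least $2^{Q\gamma}$, and declare an error if there is no such unique codeword.

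For the transmitted codeword, keep only the term of the true cut. Its logarithm is a sum of $Q$ i.i.d. variables with mean $I(X;Z)-H(T)>\gamma$. Hence this codeword reaches the threshold with probability tending to one.

Any other codeword is independent of $z$. A cut is determined by its piece lengths, so the expected score of such a codeword is at most $(\sum_l\pi(l))^Q=1$. By Markov's inequality and the union bound, the probability that some wrong codeword reaches the threshold is at most $2^{Q(nR-\gamma)}\to0$. Thus $R$ is achievable.

For code lengths not divisible by $n$, append fewer than $n$ zeros and let the decoder try each possible length of their output. This multiplies the union bound by at most $2n$. ∎

Call a set of positions *consistent* with $(x,y)$ if $x$ can be turned into $y$ with exactly that error set. Let $m=m(X,Y)\ge1$ be the number of consistent sets.

**Theorem 2.** *Let $X$ be i.u.d. For the deletion model with any memoryless noise, and for the insertion model without noise,*
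$$C\ge qc-H_b(p)+\frac1nE\log m.\tag{2}$$

*Proof.* Given the error set, $Y$ consists of independent fair bits, so the same is true given $T$. Since both $Y$ and $Z$ determine $T$,
$$H(T)+cE|Y|=I(Y;Z)\le I(X;Z)+I(Y;Z|X)\le I(X;Z)+H(Y|X).$$
Theorem 1 therefore gives
$$nC\ge cE|Y|-H(Y|X).\tag{3}$$
Set $\kappa=0$ for deletions and $\kappa=2$ for insertions. Every consistent set has size $T$, so
$$P(Y|X)=m\,p^Tq^{n-T}2^{-\kappa T}.\tag{4}$$
Taking logarithms and expectations, with $ET=np$, yields
$$H(Y|X)=nH_b(p)+\kappa np-E\log m.\tag{5}$$
For deletions, $cE|Y|=nqc$. For insertions, $c=1$ and $E|Y|-2np=nq$. Substituting (5) into (3) gives (2) in both cases. ∎

## III. Lower Bounds on the Capacity of Noisy Deletion Channels

Consider the runs (maximal constant segments) of an i.u.d. word of length $n$. A run of length $l<n$ occupies either of the two end locations with probability $2^{-l}$. It occupies each of the $n-l-1$ interior locations with probability $2^{-l-1}$. The expected number of runs of length $l$ is therefore
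$$r_l=(n-l+3)2^{-l-1}\quad(l<n),\qquad r_n=2^{1-n}.$$
In this notation, the coefficients of [1] are
$$W_j(n)=\sum_{l=1}^n r_l\sum_{d=1}^{\min(j,l)}\frac{\binom ld\binom{n-l}{j-d}}{\binom nj}\log\binom ld.\tag{6}$$
The term $l=n$ equals $2^{1-n}\log\binom nj$ and is written separately there.

### A. Deletion-Substitution Channel

**Lemma 1.** *If the surviving bits pass through a BSC with crossover probability $p_e$, then for every $n\ge1$,*
$$C\ge1-p-H_b(p)-(1-p)H_b(p_e)+\frac1n\sum_{j=1}^nP_jW_j(n).\tag{7}$$

The case $p_e=0$ is the deletion-only bound [1, Corollary 1]. The following proposition is all that is needed for this lemma and the next.

**Proposition 1.** *In the deletion model with i.u.d. input, $E[\log m\mid T=j]\ge W_j(n)$.*

*Proof.* Suppose the $k$-th run of $X$ has length $L_k$ and loses $D_k$ bits. Deleting any $D_k$ bits from the $k$-th run, for every $k$, gives the same $Y$. Hence
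$$\log m\ge\sum_k\log\binom{L_k}{D_k}.$$
Given $X$ and $T=j$, the error set is a uniform $j$-subset. A run of length $l$ thus loses $d$ bits with probability $\binom ld\binom{n-l}{j-d}/\binom nj$. There are $r_l$ such runs on average, so the right side has conditional mean (6). ∎

***Proof of Lemma 1.*** Apply Theorem 2 and Proposition 1 with $c=1-H_b(p_e)$. ∎

### B. Deletion-AWGN Channel

**Lemma 2.** *Suppose the surviving bits are sent as $\pm1$ and received in Gaussian noise of variance $\sigma^2$. With $G\sim\mathcal N(1,\sigma^2)$, for every $n\ge1$,*
$$C\ge1-p-H_b(p)-(1-p)E\log\big(1+e^{-2G/\sigma^2}\big)+\frac1n\sum_{j=1}^nP_jW_j(n).\tag{8}$$

In [1], the Gaussian variable is printed with mean $0$. The mean must be $1$ for the bound to equal the BI-AWGN capacity at $p=0$, as asserted there. Since $\log(1+e^{-2g/\sigma^2})$ decreases in $g$, (8) also implies the printed inequality.

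***Proof of Lemma 2.*** Let $f_\pm$ be the output densities for the inputs $\pm1$, so that $f_-(g)/f_+(g)=e^{-2g/\sigma^2}$. By symmetry,
$$c=E\log\frac{2f_+(G)}{f_+(G)+f_-(G)}=1-E\log\big(1+e^{-2G/\sigma^2}\big).$$
Apply Theorem 2 and Proposition 1. ∎

## IV. Lower Bounds on the Capacity of Random Insertion Channels

Let $C_i$ be the capacity of the noiseless insertion model. The constant in its bound is the deletion coefficient
$$W_1(n)=\frac1n\sum_{l=1}^n r_l\,l\log l.$$
This is the mean logarithm of the length of the run containing a uniformly chosen position of an i.u.d. word.

**Lemma 3.** *For every $n\ge1$,*
$$C_i\ge q^n-H_b(p)+\big(W_1(n)-1+n\big)pq^{n-1}+\frac1n\sum_{j=2}^nP_j\log\binom nj.\tag{9}$$

We first compare this with [1]. For $n\ge3$, where its cases do not overlap, the bound stated there is
$$C_i\ge q^n-H_b(p)+\Big(S(n)-\frac{3n+1}{4n}+n\Big)pq^{n-1}+\frac{\log\binom n2}{n}\sum_{j=2}^{n-2}P_j+p^{n-1}q\log n,\tag{10}$$
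with
$$S(n)=\frac1{4n}\sum_{l=1}^{n-1}2^{-l}\big[\alpha_l(l+2)\log(l+2)+2(l+1)\log(l+1)\big]+\frac{\log n}{2^{n+1}}$$
and $\alpha_l=n+1-l$.

The proof in [1] defines $S(n)$ as an average over inputs in which each *interior* run of length $l$ contributes $(l+2)\log(l+2)$. The expected number of these runs is $(n-1-l)2^{-l-1}$, so the correct value is $\alpha_l=(n-1-l)/2$. With this value, collecting the coefficient of each $l\log l$ gives $S(n)=W_1(n)-\frac{n-1}{4n}$, that is,
$$S(n)-\frac{3n+1}{4n}=W_1(n)-1.$$
Since $\binom nj\ge\binom n2$ for $2\le j\le n-2$, Lemma 3 implies the corrected form of (10).

The proof of the lemma rests on the following proposition.

**Proposition 2.** *In the insertion model with i.u.d. input, $E[\log m\mid T=1]=W_1(n)$.*

*Proof.* Interleave the two words as $Y_1X_1Y_2X_2\cdots X_nY_{n+1}$, and record the successive differences
$$a_t=Y_t\oplus X_t,\qquad b_t=X_t\oplus Y_{t+1}\qquad(1\le t\le n).$$
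The map $(X,Y)\mapsto(Y_1,a,b)$ is a bijection. Position $s$ is consistent exactly when $a_t=0$ for all $t<s$ and $b_t=0$ for all $t>s$.

Condition on the error being at position $i$. Then $(X,Y)$ is uniform over the pairs for which $i$ is consistent, so $b_1,\dots,b_i,a_i,\dots,a_n$ are independent fair bits. A position $s>i$ is consistent if and only if $a_i=\dots=a_{s-1}=0$. A position $s<i$ is consistent if and only if $b_{s+1}=\dots=b_i=0$.

Now regard the $n-1$ fair bits $b_2,\dots,b_i,a_i,\dots,a_{n-1}$ as the successive differences of an i.u.d. word of length $n$. The consistent positions form exactly the run of that word containing $i$. As $i$ is uniform, the mean of $\log m$ is $W_1(n)$. ∎

***Proof of Lemma 3.*** Given $T=j$, the word $Y$ has $n+j$ bits, so (4) gives
$$n+j\ge H(Y|X,T=j)=\log\binom nj+2j-E[\log m\mid T=j].$$
Use this for $j\ge2$ and Proposition 2 for $j=1$ to get
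$$E\log m\ge P_1W_1(n)+\sum_{j=2}^nP_j\Big[\log\binom nj-(n-j)\Big].$$
Finally, $\sum_{j\ge2}P_j(n-j)=nq-nq^n-(n-1)P_1$ and $P_1=npq^{n-1}$. Substitution into (2) gives (9). ∎

## V. Numerical Examples

The bounds (7) and (8) are the ones intended in [1], so only the insertion values need revision. For fixed $n\ge3$, the right sides of (9) and (10) have the form $1-H_b(p)+\beta p+O(p^2)$. As $n\to\infty$,
$$W_1(n)\to w=\sum_{l\ge1}2^{-l-1}l\log l\approx1.2885.$$
The resulting coefficients are as follows.

| Bound | $\beta$ |
|---|---|
| Printed bound (10), $n=10$, as evaluated in [1] | 1.1591 |
| Lemma 3, $n=10$ | 0.1142 |
| Lemma 3, limit as $n\to\infty$ | 0.2885 |

The Appendix proves that the last entry is the first-order coefficient of the capacity itself. The printed bound therefore exceeds the capacity for all sufficiently small $p>0$.

## VI. Conclusions

We have derived the block inequality of [1] from a direct random coding argument, and its explicit bounds from the single inequality (2). For deletions, the consistent error sets are counted run by run, and the noise enters only through $c$. For one insertion, the consistent positions themselves form a run. This gives the corrected insertion bound, which is tight to first order in $p$ as the block length grows.

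## Appendix: The Printed Insertion Bound Exceeds the Capacity

Nothing here is used in the proofs above. We follow the strategy of Kanoria and Montanari [12], in which near-optimal inputs are shown to be nearly uniform. Prefixes of the output are also used for a converse in [13].

**Proposition 3.** *As $p\to0$,* $\;C_i=1-H_b(p)+(w-1)p+o(p)$.

*Proof.* The lower bound follows from Lemma 3 by letting $p\to0$ and then $n\to\infty$.

For the upper bound, take $n=\lfloor p^{-1/4}\rfloor$. Then $n^3p^2$ and $p\log(1/p)$ are both $o(np)$, and $\Pr(T\ge2)\le n^2p^2\le p$. Let $U$ be the first $n$ bits of the block output $Y$, and put $g(x)=H(U|X=x)$. By (4),
$$0\le g(x)\le nH_b(p)+2np.\tag{11}$$

*Step 1: uniform inputs.* Let $X$ be i.u.d. Since $m\le2^n$, Proposition 2 gives
$$E\log m\le npW_1(n)+n^3p^2=npw+o(np).$$

Next, guess $Y$ from $(U,X)$ as follows: guess $X$ if $U=X$, and otherwise guess $U$ followed by $X_n$. The guess is right when $T=0$. With one error, at position $i$, it fails only if $i=n$ or $U=X$. The latter event requires $a_i=\dots=a_n=0$, which has probability $2^{-(n-i+1)}$. Hence $\Pr(T=1,\text{ failure})\le2p$.

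Let $F$ record which of three cases holds: $T\ge2$; $T=1$ with failure; or neither. The first two have total probability at most $3p$, so $H(F)=O(p\log(1/p))$. Given $U$ and $X$, the three cases leave at most $2^{n+1}$, $2$ and $1$ possibilities for $Y$, respectively. Thus
$$H(Y|U,X)\le H(F)+(n+1)n^2p^2+2p=o(np).$$
Together with (5), this gives
$$Eg(X)=H(Y|X)-H(Y|U,X)\ge n\big[H_b(p)+2p-wp\big]-o(np).\tag{12}$$

*Step 2: arbitrary codes.* Let $\mathbf X=X^{(1)}\cdots X^{(Q)}$ be a uniformly chosen codeword of a code of length $Qn$. Let $\mathbf Y=Y^{(1)}\cdots Y^{(Q)}$ be the output, and let $U^{(k)}$ be the first $n$ bits of $Y^{(k)}$. Write $Y^{(<k)}$ for the list of earlier block outputs. The prefix $U^{(k)}$ is a function of $Y^{(k)}$, and also of $(\mathbf Y,Y^{(<k)})$. Therefore
$$H(\mathbf Y|\mathbf X)\ge\sum_kI\big(\mathbf Y;Y^{(k)}\,\big|\,\mathbf X,Y^{(<k)}\big)\ge\sum_kH\big(U^{(k)}\,\big|\,\mathbf X,Y^{(<k)}\big)=\sum_kEg\big(X^{(k)}\big).$$
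We also have $H(\mathbf Y)\le Qn(1+p)+\log(Qn+1)$ and $I(\mathbf X;\mathbf Y)\le\sum_kH(X^{(k)})$.

For fixed $p$, take codes with $Q\to\infty$, vanishing error probability and rates tending to $C_i$. Let $\mu$ be a limit point of the averages of the $Q$ block distributions. Fano's inequality and the concavity of entropy give
$$nC_i\le H(\mu),\qquad nC_i\le n(1+p)-E_\mu g.\tag{13}$$

*Step 3: comparison.* Theorem 2 gives $C_i\ge1-p-H_b(p)$. By the first inequality in (13), the relative entropy of $\mu$ from the uniform distribution is
$$n-H(\mu)\le n\big(p+H_b(p)\big)=O\big(p^{3/4}\log(1/p)\big).$$
By Pinsker's inequality, their total variation distance is $O(p^{1/3})$. In view of (11), $E_\mu g$ then differs from the uniform average of $g$ by $o(np)$. Inserting (12) into the second inequality in (13) gives $C_i\le1-H_b(p)+(w-1)p+o(p)$. ∎

Equivalently, $C_i=1+p\log p-Ap+o(p)$ with $A=\log(2e)-w\approx1.1542$, the constant found for the deletion channel in [12]. Tegin and Duman [14] state an expansion of this form for the same insertion model with $A\approx0.5865$. That value disagrees with Proposition 3. We have not traced the discrepancy, and we use nothing from [14]. Either value rules out the printed bound, which at $n=10$ would force $A<0.29$.
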